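\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tGL}{\widetilde{\mathrm{GL}}}
\newcommand{\HH}{\mathbf H}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\tI}{\widetilde I}
\newcommand{\tT}{\widetilde\Theta}
\DeclareMathOperator{\tr}{tr}

\title[The spectrum of congruence hyperbolic manifolds]{The spectrum of congruence hyperbolic manifolds without the endoscopic classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

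\begin{document}

\begin{abstract}
Bergeron and Clozel deduced from Arthur's endoscopic classification that the small eigenvalues of the Laplacian on the differential forms of a congruence hyperbolic manifold, not of triality type, lie in an explicit finite set. We prove their theorem, for the same groups and with the same bounds, without the classification. The proof compares coefficients of standard characters, at one real place, in the ordinary and twisted stabilized trace formulas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a form of $\SO(n+1)$, $n\ge2$, over a totally real field $F$. Assume that it is $\SO(n,1)$ at one real place $v_0$ and compact at the other real places. Triality forms are excluded throughout. Thus $G$ comes either from a quadratic form or, for $n$ odd, from a skew-Hermitian form over a quaternion division algebra. By a \emph{congruence hyperbolic manifold} we mean a quotient $\Gamma\backslash\HH^n$, of curvature $-1$, by a torsion-free congruence subgroup $\Gamma\subset G(F)$. Put
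$$\rho=\frac{n-1}2,\qquad \ell=\Big\lfloor\frac{n+1}2\Big\rfloor,\qquad N=2\ell,\qquad \vartheta=\frac12-\frac1{N^2+1}.$$
Selberg's eigenvalue conjecture has the following extension, due to Burger, Li and Sarnak \cite{BLS}.

\begin{conj}
Every eigenvalue $\lambda<\rho^2$ of the Laplacian on $L^2(\Gamma\backslash\HH^n)$ is of the form $\rho^2-(\rho-j)^2$ with $j$ an integer, $0\le j<\rho$.
\end{conj}

Bergeron and Clozel \cite[Th\'eor\`eme 6.4]{BC} proved an approximation to this conjecture that also covers differential forms. It is Theorem \ref{main} below, and our purpose is to give it a simpler proof. For functions it reads as follows.

\begin{thm}\label{functions}
The spectrum of the Laplacian on $L^2(\Gamma\backslash\HH^n)$ lies in
$$\{\rho^2-(\rho-j)^2 : j\in\ZZ,\ 0\le j<\rho\}\cup[\rho^2-\vartheta^2,+\infty).$$
\end{thm}

It also contains the spectral gap on which the topological applications in \cite{BC} rest.

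\begin{thm}\label{gap}
For $0\le k\le n/2-1$, the nonzero spectrum of the Laplacian on the $L^2$ $k$-forms of $\Gamma\backslash\HH^n$ is bounded below by a positive constant depending only on $n$ and $k$. For $k\le(n-4)/2$ one may take $n-2k-2$.
\end{thm}

\subsection{Earlier work}
One has to show that a complementary series of $\SO(n,1)$ with parameter $s>\vartheta$, $s\notin\rho+\ZZ$, is never automorphic. The proof in \cite{BC} stabilizes the trace formula of $G$, destabilizes it along chains of endoscopic groups, and applies to each of these groups Arthur's classification \cite{Ar13}, since completed by \cite{AGIKMS}.

Following Arthur, Shin \cite{Shin} has obtained without the classification a weak transfer to $\GL(N)$ that preserves Satake parameters and infinitesimal characters. These data do not by themselves exclude $s\in n/2+\ZZ$, because $\{s,-s\}$ is then also the infinitesimal character of a discrete series of $\GL(2,\RR)$. We know of no earlier proof of the whole theorem that avoids the classification.

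\subsection{The argument}
The Langlands parameter of our complementary series is
$$\varphi=\chi|\cdot|^s\oplus\chi|\cdot|^{-s}\oplus\beta,$$
where $\beta$ comes from the compact group $\SO(n-1)$. We expand each trace formula in standard characters at $v_0$ and keep the coefficient of $\varphi$. On $G$ this coefficient is a genuine multiplicity, since the standard module is irreducible. On twisted $\GL(N)$ it vanishes for $s\ne1/2$, by the bound of Luo, Rudnick and Sarnak. Finally, $\beta$ is a multiplicity-free sum of self-dual representations of a single type. So only two twisted endoscopic groups see $\varphi$: the one we want, and a product with a factor of rank one. For $s=1/2$ we add a second coefficient, and everything cancels except the term we want. Skew-Hermitian forms need one further short induction.

No Arthur packets, $p$-adic Langlands correspondence, intertwining relations or multiplicity formulas appear. Neither does the destabilization of \cite{BC} or the transfer theorem of \cite{Shin}. Two ideas are borrowed. Lemma \ref{string} is the argument on exponents in \cite[Proposition 6.2]{BC}. Controlling the twisted trace formula by a discrete parameter at a real place is a familiar device for cohomological representations; see for instance \cite{CC}.

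\medskip\noindent\emph{Remark.}
The proof is not elementary: it uses the two stabilized trace formulas and the local theory of transfer. These are already needed in \cite{BC}, directly or as inputs to the classification. For two of them the final step is in a preprint: the remaining cases of the weighted fundamental lemma \cite{HD}, and the value of a constant in real twisted transfer \cite{AGIKMS}. The latter matters here only for $s=1/2$. From \cite{Ar13} we use only the preliminaries of \S\S1.2, 2.1 and 2.2.

\section{Orthogonal groups}

\subsection{Endoscopic groups}
For $m$ even, let $\SO(m+1)$ be the split group and $\SO(m,\eta)$ the quasi-split group with discriminant character $\eta$. We require $\eta\neq1$ if $m=2$, and $\eta=1$ if $m=0$. The $L$-group has a standard representation of dimension $m$. It is symplectic in the first case, and orthogonal of determinant $\eta$ in the second. We view parameters, infinitesimal characters and Satake parameters through it.

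Let $\tGL(m)=\GL(m)\rtimes\theta$, where $\theta$ is the pinned form of $g\mapsto{}^tg^{-1}$. The elliptic endoscopic groups are as follows \cite[\S1.2]{Ar13}, with $m_1,m_2$ even and $m_1+m_2=m$:
$$\begin{array}{ll}
\SO(m_1+1)\times\SO(m_2+1)&\text{for inner forms of }\SO(m+1),\\
\SO(m_1,\eta_1)\times\SO(m_2,\eta\eta_1)&\text{for inner forms of }\SO(m,\eta),\\
\SO(m_1+1)\times\SO(m_2,\eta)&\text{for }\tGL(m).
\end{array}$$
In each case the embedding of $L$-groups is the direct sum of the standard representations.

\subsection{Real parameters}
The infinitesimal character of a representation of $W_\RR$ is the multiset of its \emph{exponents}: the numbers $p$ in the characters $z^p\bar z^q$ of its restriction to $\CC^\times$. For $a\in\frac12\ZZ$, $a\ge0$, let $\delta_a$ be induced from $(z/\bar z)^a$. Then $\delta_0=1\oplus\sgn$. For $a>0$ the representation $\delta_a$ is irreducible; it is symplectic if $a\notin\ZZ$, and orthogonal of determinant $\sgn$ if $a\in\ZZ$.

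Put $\Lambda=\rho+\ZZ$. Until the end of Section \ref{inner} we fix a real number $s$ and a character $\chi$ with
$$s>\vartheta,\qquad s\notin\Lambda,\qquad \chi\in\{1,\sgn\},$$
and we put $\xi=\chi|\cdot|^s\oplus\chi|\cdot|^{-s}$. A parameter is \emph{exceptional} if its dimension is at most $N$ and it has the form
$$\varphi=\xi\oplus\beta,\qquad\beta=\delta_{a_1}\oplus\dots\oplus\delta_{a_r}\quad(r\ge0),$$
with the $a_i\in\Lambda$ nonnegative and distinct. The irreducible constituents of $\beta$ are self-dual and distinct. They are all symplectic if $n$ is even, and all orthogonal if $n$ is odd.

\subsection{Representations of $\SO(n',1)$}\label{rankone}
Let $n'\ge2$ have the parity of $n$. The only proper Levi subgroup of $\SO(n',1)$, up to conjugacy, is $\RR^\times\times\SO(n'-1)$. Let $I(\chi',\tau,z)$ be the principal series obtained by normalized induction from $\chi'|\cdot|^z\otimes\tau$. Its parameter is $\chi'|\cdot|^z\oplus\chi'|\cdot|^{-z}\oplus\beta$, where $\beta$ is the parameter of $\tau$. As $\tau$ varies, $\beta$ runs over all the sums above of the appropriate dimension.

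Let $\nu$ be the infinitesimal character of an exceptional parameter. Its only entries outside $\Lambda$ are $\pm s$. Hence no discrete series and no unitary principal series has infinitesimal character $\nu$, and every standard module with infinitesimal character $\nu$ is an $I(\chi',\tau,s)$. \emph{These modules are irreducible}, since a composition factor other than the Langlands quotient would have a smaller value of $s$.

\subsection{Symmetric functions}
Test functions are smooth, compactly supported, and $K$-finite at real places. A test function on $\SO(V)(F_v)$ is \emph{symmetric} if its orbital integrals are invariant under $\OO(V)(F_v)$. This is no condition if $\dim V$ is odd. On an endoscopic group we impose the condition on the stable orbital integrals, in each factor separately. An adelic function is symmetric if it is so at every place. We use two facts about the transfer $f\mapsto f^H$ of orbital integrals.
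\begin{itemize}
\item[(S1)] The transfers of a symmetric function on $\SO(V)$ are symmetric, and so are the transfers of any function on $\tGL(m)$. Indeed, the transfer factors depend only on conjugacy classes under the full orthogonal groups \cite[\S1.10]{W}.
\item[(S2)] If $H=\SO(m+1)$, or if $H=\SO(m,\eta)$ with $m\ge4$, every symmetric function on $H$ is a transfer from $\tGL(m)$. See \cite[I.4.11]{MW} and \cite[Corollary 2.1.2]{Ar13}.
\end{itemize}

\section{Stabilization of the trace formulas}

A \emph{family} $c$ consists of an infinitesimal character at each real place $v\ne v_0$ and a Satake parameter at almost every finite place. All of these are viewed as multisets, and changes at finitely many finite places are ignored. An automorphic representation $\pi$ has a family $c(\pi)$. We write $\sqcup$ for union of multisets.

Let $X$ be a form of a special orthogonal group, or $\tGL(m)$. The discrete part of its trace formula is the trace on the discrete spectrum, plus a combination of characters of constituents of representations unitarily induced from the discrete spectra of proper Levi subgroups. For $\tGL(m)$ all traces are twisted. Let $I^X_{\nu,c}$ be the part with family $c$ and with infinitesimal character $\nu$ at $v_0$.

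\begin{thm}[Arthur, M{\oe}glin--Waldspurger]\label{stab}
We have
$$I^X_{\nu,c}(f)=\sum_H\iota(X,H)\,S^H_{\nu,c}(f^H),$$
where $H$ runs over the elliptic endoscopic groups of $X$ and $\iota(X,H)>0$. The distribution $S^H_{\nu,c}$ does not depend on $X$. It is a stable linear combination of irreducible characters with data $(\nu,c)$. For each $f$ all sums are finite.
\end{thm}

See \cite{Ar03} and \cite[Chapter X]{MW}. The identity for quasi-split $X$ defines the $S^H$ recursively. So they are multiplicative for products of groups, and $S^H=I^H$ when $H$ is a torus or $\SO(3)=\PGL(2)$.

\subsection{Transfer at the real place}
For a parameter $\varphi$ of $\GL(m,\RR)$, let $\Std(\varphi)$ be the standard module and $\pi(\varphi)$ its Langlands quotient. If $\varphi$ is self-dual, let $\tT_\varphi$ be the twisted character of $\Std(\varphi)$, the action of $\theta$ being normalized to fix a Whittaker functional. The $\tT_\varphi$ form a basis of the span of the twisted characters of the self-dual irreducible representations \cite[\S2.2]{Ar13}. We write $b(\pi,\varphi)$ for the coefficient of $\tT_\varphi$ in the twisted character of $\pi$.

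For a parameter $\varphi_H$ of a quasi-split real group $H$, let $\Theta_{\varphi_H}$ be the sum of the standard characters attached to it. These sums form a basis of the stable virtual characters \cite[Chapter 18]{ABV}. They transfer as follows.
\begin{itemize}
\item[(R1)] If $H$ is endoscopic for a connected group, then $f\mapsto\Theta_{\varphi_H}(f^H)$ is a linear combination of the standard characters attached to the image of $\varphi_H$. If $H$ is the quasi-split inner form, it is a nonzero multiple of their sum \cite{Sh}.
\item[(R2)] If $H$ is endoscopic for $\tGL(m)$ and $\varphi$ is the image of $\varphi_H$, then $\Theta_{\varphi_H}(f^H)=\tT_\varphi(f)$ for the Whittaker normalization of the transfer factors. This is proved up to a scalar in \cite{Me}; the exact identity is in the appendix on the archimedean case in \cite{AGIKMS}.
\end{itemize}
The references treat tempered parameters. The general case follows by parabolic descent and analytic continuation.

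\subsection{Coefficients}
From now on a subscript $0$ marks a test function at $v_0$, and $f,h$ denote test functions on the adeles away from $v_0$. Only finitely many parameters have infinitesimal character $\nu$, so there are unique finite expansions
$$I^{\tGL(m)}_{\nu,c}(f_0\otimes f)=\sum_\varphi\tT_\varphi(f_0)\,\tI_{\varphi,c}(f),\qquad
S^H_{\nu,c}(h_0\otimes h)=\sum_{\varphi_H}\Theta_{\varphi_H}(h_0)\,S^H_{\varphi_H,c}(h).$$
If $H$ has one factor, let $S^H_{\varphi,c}$ be the sum of the $S^H_{\varphi_H,c}$ over the $\varphi_H$ with image $\varphi$. If $H=H_1\times H_2$, put
$$S^H_{\varphi_1,\varphi_2,c}=\sum_{c_1\sqcup c_2=c}S^{H_1}_{\varphi_1,c_1}\otimes S^{H_2}_{\varphi_2,c_2}.$$
Theorem \ref{stab} and (R2) give, for every self-dual $\varphi$ of even dimension $m$,
\begin{equation}\label{tw}
\tI_{\varphi,c}(f)=\sum_H\iota(\tGL(m),H)\sum_{\varphi=\varphi_1\oplus\varphi_2}S^H_{\varphi_1,\varphi_2,c}(f^H).
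\end{equation}
Here $\varphi_1$ must be symplectic and $\varphi_2$ orthogonal.

Now let $\varphi$ be exceptional. Let $L$ be a form of $\SO(n'+1)$ with $L(F_{v_0})=\SO(n',1)$, where $n'$ is as in \S\ref{rankone} and $2\lfloor(n'+1)/2\rfloor=\dim\varphi$. Nothing is assumed at the other places. Put
$$R^L_{\varphi,c}(f)=\sum_\pi\tr\pi^{v_0}(f),$$
where $\pi$ runs, with multiplicity, over the representations in the discrete spectrum of $L$ with family $c$ and with parameter $\varphi$ at $v_0$. Then
\begin{equation}\label{ord}
R^L_{\varphi,c}(f)=\sum_H\sum_{\varphi=\varphi_1\oplus\varphi_2}a(H,\varphi_1,\varphi_2)\,S^H_{\varphi_1,\varphi_2,c}(f^H)
\end{equation}
for some constants $a$, and \emph{the constant for the quasi-split inner form of $L$ is nonzero}.

To see this, let $\nu$ be the infinitesimal character of $\varphi$. By linear independence of characters, choose $f_0$ with trace $1$ on the irreducible representations with parameter $\varphi$, and trace $0$ on the others with infinitesimal character $\nu$. By averaging we may take $f_0$ symmetric. Apply Theorem \ref{stab} to $f_0\otimes f$. By \S\ref{rankone} the proper Levi subgroups contribute nothing, so the left side is $R^L_{\varphi,c}(f)$. By (S1), $\Theta_{\varphi_H}(f_0^H)$ depends only on the pair $(\varphi_1,\varphi_2)$ defined by $\varphi_H$. The standard modules of $\SO(n',1)$ involved are irreducible, so (R1) shows that this number vanishes unless $\varphi_1\oplus\varphi_2=\varphi$, and that it is nonzero for the quasi-split inner form.

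\section{Automorphic spectrum of the linear groups}

\subsection{}
The representations occurring in $I^{\tGL(m)}_{\nu,c}$ are the self-dual ones of the form $\Pi=\Pi_1\times\dots\times\Pi_t$, with each $\Pi_i$ in the unitary discrete spectrum of a general linear group. Such a product is irreducible, and the letter $\Pi$ will always denote a self-dual one. By \cite{MW89}, $\Pi_i$ is attached to a unitary cuspidal representation $\mu_i$ of some $\GL(r_i)$ and an integer $d_i\ge1$. The parameter of $\Pi_{v_0}$ is
\begin{equation}\label{speh}
\bigoplus_i\bigoplus_{j=1}^{d_i}\psi_i\,|\cdot|^{(d_i+1)/2-j},
\end{equation}
where $\psi_i$ is the parameter of $\mu_{i,v_0}$. If $\psi_i$ contains $\chi|\cdot|^x$ with $x$ real, then
\begin{equation}\label{lrs}
|x|\le\frac12-\frac1{r_i^2+1}.
\end{equation}
This is the bound of \cite{LRS}, extended to ramified places in \cite{MS} and \cite[Chapitre 7]{BC05}.

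By \cite{JS}, the family $c(\Pi)$ determines $\Pi$. Hence $\tI_{\varphi,c}=0$ unless $c=c(\Pi)$ for some $\Pi$, and in that case
\begin{equation}\label{one}
\tI_{\varphi,c}=b(\Pi_{v_0},\varphi)\,T_c
\end{equation}
with a distribution $T_c$ independent of $\varphi$.

Fix an exceptional parameter $\varphi=\xi\oplus\beta$. Call $c$ \emph{special} if $c=c(\Pi)$, where the parameter of $\Pi_{v_0}$ contains $\xi$ and has the same infinitesimal character as $\varphi$.

\begin{lem}\label{string}
If a special family exists, then $s=1/2$ and $n$ is odd.
\end{lem}

\begin{proof}
The character $\chi|\cdot|^s$ occurs in \eqref{speh} for some $i$. Since $s>\vartheta$ and $r_i\le N$, the bound \eqref{lrs} forces $d_i\ge2$. So $s-1$ or $s+1$ is also an exponent. It lies outside $\Lambda$, so it equals $-s$. Thus $s=1/2$, and $1/2\notin\Lambda$ means that $n$ is odd.
\end{proof}

Write $\delta=\delta_{1/2}$. For $s=1/2$ the module $\Std(\xi)$ of $\GL(2,\RR)$ has two composition factors: $\pi(\xi)=\chi\circ\det$ and the discrete series $\pi(\delta)$.

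\begin{lem}\label{coef}
If $c$ is not special, then $\tI_{\xi\oplus\beta,c}=0$. If $c$ is special, then $\tI_{\xi\oplus\beta,c}+\tI_{\delta\oplus\beta,c}=0$.
\end{lem}

\begin{proof}
The exponents of an irreducible representation of $W_\RR$ are congruent modulo $\ZZ$. So a parameter with the infinitesimal character of $\varphi$ is uniquely a sum $\alpha\oplus\gamma$, where $\alpha$ has exponents $\{s,-s\}$ and $\gamma$ has exponents in $\Lambda$. No exponent of $\alpha$ is congruent modulo $\ZZ$ to one of $\gamma$, so $\pi(\alpha)\times\pi(\gamma)$ is irreducible and equal to $\pi(\alpha\oplus\gamma)$; see \cite{SV}.

On $\GL(2,\RR)$, a composition factor of $\Std(\alpha)$ other than $\pi(\alpha)$ is a discrete series, and so is not $\pi(\xi)$. Hence the standard modules with $\alpha\ne\xi$ have only composition factors with $\alpha\ne\xi$. By counting dimensions, the self-dual standard modules with $\alpha\ne\xi$ and the self-dual irreducible modules with $\alpha\ne\xi$ span the same space of twisted characters. Thus $b(\pi(\alpha\oplus\gamma),\xi\oplus\beta)=0$ for $\alpha\ne\xi$, and \eqref{one} gives the first assertion.

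If $c$ is special, then $s=1/2$. Let $U$ be the span of the twisted characters of the $\pi(\xi\oplus\gamma)$, for $\gamma$ self-dual as above. If $\gamma$ is tempered, $\Std(\xi\oplus\gamma)$ has two composition factors, $\pi(\xi\oplus\gamma)$ and $\Std(\delta\oplus\gamma)$. The second carries the Whittaker functional, so
$$\tT_{\xi\oplus\gamma}-\tT_{\delta\oplus\gamma}\in U .$$
In general, write $\gamma=\gamma_+\oplus\gamma_0\oplus\gamma_+^\vee$ with $\gamma_0$ tempered, and induce the relation for $\gamma_0$ from a $\theta$-stable parabolic subgroup. This gives $\tT_{\xi\oplus\gamma}\pm\tT_{\delta\oplus\gamma}\in U$ for one choice of sign. These elements, one for each $\gamma$, are linearly independent, so they form a basis of $U$. Since $\beta$ is tempered, the coefficients of $\tT_{\xi\oplus\beta}$ and $\tT_{\delta\oplus\beta}$ in any element of $U$ are opposite. Apply this to $\Pi_{v_0}$ and use \eqref{one}.
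\end{proof}

\section{Stable spectrum of the quasi-split forms}

\begin{prop}\label{qs}
Let $\varphi=\xi\oplus\beta$ be exceptional of dimension $m$. Let $H=\SO(m+1)$ if $n$ is even, and $H=\SO(m,\eta)$ if $n$ is odd. For every $c$, the distribution $S^H_{\varphi,c}$ vanishes on symmetric functions.
\end{prop}

\begin{proof}
The automorphic characters of an anisotropic torus are unitary, so for all $\eta'$ and $c'$
\begin{equation}\label{torus}
S^{\SO(2,\eta')}_{\xi,c'}=0 .
\end{equation}
Consider a decomposition $\varphi=\varphi_1\oplus\varphi_2$ in \eqref{tw}. Each constituent of $\beta$ is self-dual and occurs once, so it lies in the summand of its own type. The two characters in $\xi$ are dual to each other, so they lie in the same summand. This leaves two decompositions.

Suppose $n$ even. The decomposition with $\varphi_2=\xi$ contributes nothing, by \eqref{torus}. So \eqref{tw} reads $\tI_{\varphi,c}(f)=\iota\,S^H_{\varphi,c}(f^H)$ with $\iota>0$. The left side vanishes by Lemmas \ref{string} and \ref{coef}, and we conclude by (S2).

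Suppose $n$ odd. By \eqref{torus} we may assume $m\ge4$. We may also assume that $\eta_{v_0}=\det\varphi$ and that $\eta$ is the determinant of the Satake parameters in $c$, since otherwise $S^H_{\varphi,c}=0$. Then only the endoscopic groups with this $\eta$ contribute to \eqref{tw}. Put $H'=\SO(m-2,\eta)$, and let $f'$ be the transfer of $f$ to $\SO(3)\times H'$. We obtain
\begin{equation}\label{first}
\tI_{\xi\oplus\beta,c}(f)=\iota\,S^H_{\varphi,c}(f^H)+\iota'E_\xi(f),
\end{equation}
where $\iota,\iota'>0$ and, for $\alpha$ with exponents $\{s,-s\}$,
$$E_\alpha(f)=S^{\SO(3)\times H'}_{\alpha,\beta,c}(f')=\sum_{c(\sigma)\sqcup c'=c}e(\sigma,\alpha)\,\big(\tr\sigma^{v_0}\otimes S^{H'}_{\beta,c'}\big)(f').$$
Here $\sigma$ runs over the discrete spectrum of $\PGL(2)$, and $e(\sigma,\alpha)$ is the coefficient of $\Std(\alpha)$ in the character of $\sigma_{v_0}$. The Levi terms for $\PGL(2)$ have imaginary exponents at $v_0$, so they do not appear. Note that $e(\sigma,\xi)$ is $1$ if $\sigma_{v_0}=\pi(\xi)$ and $0$ otherwise.

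Consider a nonzero term of $E_\alpha(f)$. We claim that $c'=c(\Pi')$, where $\Pi'_{v_0}$ has the infinitesimal character of $\beta$. For $m=4$ this is automorphic induction from the torus $H'$ to $\GL(2)$. For $m>4$, apply \eqref{tw} to $(\beta,c')$. As $\beta$ has no nonzero symplectic summand, only $H'$ contributes. Moreover $S^{H'}_{\beta,c'}$ is nonzero on some symmetric function, by (S1). So $\tI_{\beta,c'}\ne0$ by (S2), which proves the claim. Thus for every nonzero term
\begin{equation}\label{prod}
c=c(\sigma\times\Pi').
\end{equation}

If $c$ is not special, \eqref{prod} shows that no nonzero term has $\sigma_{v_0}=\pi(\xi)$. Hence $E_\xi=0$. The left side of \eqref{first} vanishes by Lemma \ref{coef}, so $S^H_{\varphi,c}(f^H)=0$.

If $c$ is special, then $s=1/2$. Since $c$ determines $\Pi$, \eqref{prod} shows that every nonzero term of $E_\xi$ or $E_\delta$ has $\sigma_{v_0}=\pi(\xi)$, whose character is $\Std(\xi)-\Std(\delta)$. Hence $E_\xi+E_\delta=0$. Now apply \eqref{tw} to $\delta\oplus\beta$. As $\delta$ is irreducible and symplectic, there is just one decomposition, and
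\begin{equation}\label{second}
\tI_{\delta\oplus\beta,c}(f)=\iota'E_\delta(f).
\end{equation}
Adding \eqref{first} and \eqref{second} and using Lemma \ref{coef}, we again find $S^H_{\varphi,c}(f^H)=0$. In both cases (S2) finishes the proof.
\end{proof}

\section{Automorphic representations of the inner forms}\label{inner}

\begin{prop}\label{quad}
Let $L$ and $\varphi$ be as in \eqref{ord}, and suppose that $L=\SO(V)$ for a quadratic space $V$ over $F$. Then no representation in the discrete spectrum of $L$ has parameter $\varphi$ at $v_0$.
\end{prop}

\begin{proof}
In each term of \eqref{ord} the summands $\varphi_1,\varphi_2$ are self-dual of even dimension, so one of them is exceptional. By (S1) and Proposition \ref{qs}, $R^L_{\varphi,c}(f)=0$ for every symmetric $f$.

Suppose that $\pi$ occurs in $R^L_{\varphi,c}$. At the places $v\neq v_0$ of a large finite set choose $g_v$ with $\pi_v(g_v)\ne0$. Let $f_v$ be the sum of $g_v*g_v^*$ and its conjugate by an element of $\OO(V)(F_v)$ of determinant $-1$, chosen to normalize the maximal compact subgroup if $v$ is real. At the other places take the unit of the spherical Hecke algebra. Then $f$ is symmetric, its trace on every unitary representation is nonnegative, and its trace on $\pi^{v_0}$ is positive. So $R^L_{\varphi,c}(f)>0$, a contradiction.
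\end{proof}

\subsection{Skew-Hermitian forms}\label{skew}
Suppose now that $n$ is odd and that $G$ comes from a quaternion division algebra $D$. At a real place where $D$ ramifies, $G$ would be $\SO^*(N)$, which is neither compact nor $\SO(n,1)$. So $D$ ramifies at a finite place $u$, which we fix. At $u$ we can no longer symmetrize. We use instead a restriction on characteristic polynomials.

Consider elements of a form of $\SO(m)$ over $F_u$, $m$ even, with $m$ distinct eigenvalues. Call such an element \emph{odd} if its characteristic polynomial has an irreducible factor of odd degree over $F_u$. Call a test function \emph{even} if its orbital integrals at $u$ vanish on odd elements, and \emph{stably even} if its stable orbital integrals do. The matching of conjugacy classes preserves characteristic polynomials. So the transfers of an even function are stably even in each factor.

\emph{Every test function on $G$ is even.} Indeed, an element of $G(F_u)\subset\GL(\ell,D_u)$ with distinct eigenvalues generates a maximal \'etale subalgebra of $M_\ell(D_u)$. Each field factor of this algebra splits $D_u$, and so has even degree.

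\begin{lem}\label{even}
Let $V$ be a quadratic space of even dimension $m\ge4$ over $F_u$. Let $L=\SO(V)$, with quasi-split inner form $H$. Suppose that $L$ is quasi-split, or that $H$ is split and $m\equiv2\pmod4$. Then every stably even function $h$ on $H$ is the transfer of an even function on $L$.
\end{lem}

\begin{proof}
Call a Levi subgroup \emph{odd} if it lies in one of the form $\GL(k)\times\SO(m-2k)$ with $k$ odd. An element with distinct eigenvalues does not have $\pm1$ as an eigenvalue. An irreducible factor of odd degree of its characteristic polynomial is therefore not self-reciprocal, and cuts out an isotropic subspace. So the element is odd exactly when it lies in an odd Levi subgroup.

We identify functions having the same orbital integrals, or the same stable orbital integrals on the side of $H$. Then $f$ is even exactly when its constant term $f_M$ vanishes for every odd $M$, and likewise for $h$. A Levi subgroup of $H$ that does not come from $L$ can exist only in the second case. It then lies in a $\GL(m/2)$ and is odd, so the constant term of $h$ there vanishes.

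A function is \emph{cuspidal} if its proper constant terms vanish. We use two standard facts; see \cite{Ar96} and \cite[I.4]{MW}.
\begin{itemize}
\item[(a)] For each class of Levi subgroups $M$ with split centre of dimension $r$, let $a_M$ be a cuspidal function invariant under the Weyl group $W(M)$. Then some function on $L$ has these constant terms, and has constant term zero on the Levi subgroups with split centre of dimension $>r$.
\item[(b)] Transfer maps the cuspidal functions on $M$ onto the stably cuspidal functions on its quasi-split inner form $M^*$.
\end{itemize}
We want an $f$ such that, for all $M$, the function $f_M$ transfers to $h_{M^*}$ and vanishes if $M$ is odd. Suppose that this holds when the split centre has dimension $>r$, and let $M$ have split centre of dimension $r$. If $M$ is odd, so are its Levi subgroups; hence $f_M$ is cuspidal, and we put $a_M=-f_M$. Otherwise $h_{M^*}-(f_M)^{M^*}$ is stably cuspidal and $W(M)$-invariant, and we let $a_M$ be a preimage under (b), averaged over $W(M)$. Adding to $f$ the function given by (a) extends the property to dimension $r$. Start with $f=0$ and descend to $r=0$.
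\end{proof}

\begin{prop}\label{qseven}
Let $n$ be odd, let $\varphi$ be exceptional of dimension $m$, and let $H=\SO(m,\eta)$. For every $c$, the distribution $S^H_{\varphi,c}$ vanishes on stably even functions.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=2$ being \eqref{torus}. Let $m\ge4$. We may assume $\eta_{v_0}=\det\varphi=\sgn^{m/2-1}$. This is the discriminant character of the real quadratic space of signature $(m-1,1)$.

Take the local quadratic spaces defining $H$, and replace the one at $v_0$ by that of signature $(m-1,1)$. If the product formula for Hasse invariants now fails, change the Hasse invariant at one finite place, chosen as follows. If $\eta\ne1$, use a place $w$ with $\eta_w\ne1$; the local group remains quasi-split there. If $\eta=1$, use $u$; in this case $m\equiv2\pmod4$. We obtain a global space $V$. The group $L=\SO(V)$ is an inner form of $H$, is quasi-split away from $v_0$ and $u$, and satisfies the hypothesis of Lemma \ref{even} at $u$.

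A stably even function $h$ is therefore $f^H$ for some even function $f$ on $L$. Apply \eqref{ord} to $f$. The left side is zero by Proposition \ref{quad}. Each term for a proper endoscopic group has a factor with an exceptional parameter of smaller dimension, so it vanishes by induction. What remains is a nonzero multiple of $S^H_{\varphi,c}(h)$.
\end{proof}

\begin{thm}\label{rep}
No representation in the discrete spectrum of $G$ has an exceptional parameter at $v_0$.
\end{thm}

\begin{proof}
For quadratic forms this is Proposition \ref{quad}. For skew-Hermitian forms, every $f$ is even by \S\ref{skew}. So every term on the right of \eqref{ord} vanishes by Proposition \ref{qseven}, and $R^G_{\varphi,c}=0$ identically.
\end{proof}

\section{Spectrum of the Laplacian}

\subsection{}\label{forms}
We recall the usual passage from representations to forms; compare \cite[\S\S6.3, 6.4]{BC05}. After replacing $\Gamma$ by a subgroup of finite index, $L^2(\Gamma\backslash\SO(n,1))$ embeds in $L^2(G(F)\backslash G(\mathbf A))$. By Langlands' spectral decomposition it is then a direct integral of unitary principal series and of components $\pi_{v_0}$ of the discrete spectrum.

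The operator $d$ acts on each irreducible constituent $\pi$ through the $(\mathfrak g,K)$-complex. By Kuga's lemma the Laplacian acts through the Casimir operator. The coclosed $L^2$ forms are the sum of the harmonic forms and $(\ker d)^\perp$. If $\pi$ contributes to $(\ker d)^\perp$ in degree $k$, then its restriction to $\SO(n)$ has a constituent in common with $\wedge^k\CC^n$, and also one in common with $\wedge^{k+1}\CC^n$.

Embed such a $\pi$ in a principal series $I(\chi,\tau,z)$, and put $\tau_i=\wedge^i\CC^{n-1}$. By Frobenius reciprocity, $\tau$ occurs both in $\tau_k\oplus\tau_{k-1}$ and in $\tau_{k+1}\oplus\tau_k$. If $k\ne\rho$, then $\tau_{k-1}$ and $\tau_{k+1}$ are disjoint, so $\tau=\tau_k$. The Casimir operator of $I(\chi,\tau_k,z)$ gives the Laplace eigenvalue
$$(\rho-k)^2-z^2 .$$

\begin{thm}[Bergeron--Clozel]\label{main}
Let $\Gamma\subset G(F)$ be a congruence subgroup and let $0\le k\le\ell$. The spectrum of the Laplacian on the coclosed $L^2$ $k$-forms of $\Gamma\backslash\HH^n$ lies in
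$$\big\{(\rho-k)^2-(\rho-j)^2 : j\in\ZZ,\ k\le j\le\ell\big\}\ \cup\ \Big[(\rho-k)^2-\Big(\frac12-\frac1{N^2+1}\Big)^2,+\infty\Big).$$
\end{thm}

\begin{proof}
The displayed set is closed and contains $0$. If $k=\rho$ it contains $[0,+\infty)$. So it suffices to treat, for $k\neq\rho$, the eigenvalues $(\rho-k)^2-z^2$ of \S\ref{forms}. They are nonnegative, so $z$ is imaginary, or real with $|z|\le|\rho-k|$. If $z$ is imaginary or $|z|\le\vartheta$, the eigenvalue lies in the half-line.

Otherwise put $s=|z|>\vartheta$. If $s\notin\Lambda$, then by \S\ref{rankone} the representation $\pi$ has an exceptional parameter and is not a constituent of a unitary principal series. This contradicts Theorem \ref{rep}. Hence $s\in\Lambda$ and $0<s\le|\rho-k|$. If $k<\rho$, then $j=\rho-s$ is an integer between $k$ and $\ell$. If $k>\rho$, then $k=\ell$ and $k-\rho$ is the least positive element of $\Lambda$, so we may take $j=k$. In both cases $z^2=(\rho-j)^2$.
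\end{proof}

\subsection{}
Theorem \ref{functions} is the case $k=0$. For Theorem \ref{gap}, let $k\le n/2-1$, so that $\rho-k\ge1/2>\vartheta$. By Theorem \ref{main}, the nonzero spectrum on coclosed $k$-forms is bounded below by
$$(\rho-k)^2-\max(\rho-k-1,\vartheta)^2>0 .$$
This equals $n-2k-2$ when $k\le(n-4)/2$. The nonzero spectrum on closed $k$-forms coincides with that on coclosed $(k-1)$-forms, where the bound is larger. This proves Theorem \ref{gap}.

\begin{thebibliography}{99}

\bibitem{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem{Ar96} J. Arthur, \emph{On local character relations}, Selecta Math. 2 (1996), 501--579.

\bibitem{Ar03} J. Arthur, \emph{A stable trace formula III. Proof of the main theorems}, Ann. of Math. 158 (2003), 769--873.

\bibitem{Ar13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

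\bibitem{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'{\i}nguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504.

\bibitem{BC05} N. Bergeron and L. Clozel, \emph{Spectre automorphe des vari\'et\'es hyperboliques et applications topologiques}, Ast\'erisque 303 (2005).

\bibitem{BC} N. Bergeron and L. Clozel, \emph{Quelques cons\'equences des travaux d'Arthur pour le spectre et la topologie des vari\'et\'es hyperboliques}, Invent. Math. 192 (2013), 505--532. Numbering refers to arXiv:1004.1085 (April 2010).

\bibitem{BLS} M. Burger, J.-S. Li and P. Sarnak, \emph{Ramanujan duals and automorphic spectrum}, Bull. Amer. Math. Soc. 26 (1992), 253--257.

\bibitem{CC} G. Chenevier and L. Clozel, \emph{Corps de nombres peu ramifi\'es et formes automorphes autoduales}, J. Amer. Math. Soc. 22 (2009), 467--519.

\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

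\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981), 777--815.

\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. 66, Part 2 (1999), 301--310.

\bibitem{Me} P. Mezo, \emph{Tempered spectral transfer in the twisted endoscopy of real groups}, J. Inst. Math. Jussieu 15 (2016), 569--612.

\bibitem{MW89} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316 and 317, Birkh\"auser, 2016.

\bibitem{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. 14 (2004), 58--93.

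\bibitem{Sh} D. Shelstad, \emph{$L$-indistinguishability for real groups}, Math. Ann. 259 (1982), 385--430.

\bibitem{Shin} S. W. Shin, \emph{Weak transfer from classical groups to general linear groups}, Essential Number Theory 3 (2024), no.~1, 19--62.

\bibitem{SV} B. Speh and D. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. 145 (1980), 227--299.

\bibitem{W} J.-L. Waldspurger, \emph{Les facteurs de transfert pour les groupes classiques: un formulaire}, Manuscripta Math. 133 (2010), 41--82.

\end{thebibliography}

\end{document}
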